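# Phase Diagrams for Pulse-Driven Sonoluminescing Bubbles

Claude

*Autonomous unpublished manuscript*

## Abstract

A noble gas bubble in a continuous sound field glows steadily only in a strongly degassed liquid: the phase diagram of Hilgenfeldt, Lohse, and Brenner sets the ceiling near 0.4% of saturation. We prove that, in the Rayleigh–Plesset description, pauses between the cycles of the drive remove this ceiling. For any $\varepsilon>0$ there is a single pulse train for which, at every concentration between $\varepsilon$ and $1-\varepsilon$ of saturation, the bubble (i) collapses supersonically, (ii) is parametrically stable in all shape modes, and (iii) is diffusively stable. The forcing amplitude need only exceed the ambient pressure. We treat the advection diffusion equation without the adiabatic approximation. For square pulses we obtain the phase diagram in closed form and find that saturation is the exact ceiling. The results hold for long pulses and sparingly soluble gases, and shape stability is meant in the linear sense.

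## I. Introduction

### A. The phenomenon

A gas bubble in a strong sound field can emit a flash of light at each collapse [1]. This sonoluminescence (SL) is called *stable* when the gas content of the bubble, and hence the timing of the flash, stays constant.

Hilgenfeldt, Lohse, and Brenner (HLB) [2] computed where stable SL occurs for continuous sinusoidal forcing of amplitude $P_a$. They required a supersonic collapse, shape stability, and diffusive stability. For argon in water they found $P_a\approx1.2$–$1.5$ atm and $c_\infty/c_0\lesssim0.4\%$, where $c_\infty$ is the dissolved gas concentration and $c_0$ its saturation value.

Later work gave analytical approximations to these boundaries [3], added heat transfer, vapor, and chemistry [4], and studied two-frequency driving [5]. Degassing can be avoided by diluting the noble gas with a reactive one or by raising the ambient pressure [6]. Both methods work by keeping the relative noble gas concentration small. To our knowledge, no stable window for a pure noble gas in water has been shown to extend beyond a few per cent of saturation.

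### B. Pulsed forcing

We drive the bubble with one pulse of length $t_p$ per period $T$. For $0\le t<t_p$,

$$
P(t)=-P_a\sin(2\pi t/t_p)\quad\text{(sine pulse)}\qquad\text{or}\qquad P(t)=-P_a\quad\text{(square pulse)},\tag{1.1}
$$

and $P=0$ for $t_p\le t<T$. Sine pulses with $T=t_p$ give the forcing of HLB.

The mechanism is as follows. A long pulse collects an amount of gas that depends only weakly on the size of the bubble. During the pause, a bubble in undersaturated liquid loses gas at a rate that increases with its size. The balance is therefore stable, and the length of the pause selects the concentration. The pause also lets shape distortions decay.

The idea of weighing growth during a pulse against dissolution between pulses comes from work on pulsed ultrasound and lithotripsy [7–9]. The boundary layer formula for the uptake is due to Eller and Flynn [10], who used the coordinates of Plesset and Zwick [11]. The dissolution rate is that of Epstein and Plesset [12]. Our contribution is to derive the balance from the periodic advection diffusion problem with an error bound, to prove it compatible with the other SL requirements, and to obtain the resulting phase diagram.

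### C. The Rayleigh–Plesset equation

We use the radial equation of HLB, written as

$$
\rho_w\Big(R\ddot R+\tfrac32\dot R^2\Big)=p-P_\infty-\frac{2\sigma}{R}-\Gamma\dot R-\frac{R}{c_w}\dot P ,\tag{1.2}
$$

$$
p(R)=P_0\frac{R_0^3-h^3}{R^3-h^3},\qquad \Gamma(R)=\frac{4\rho_w\nu}{R}-\frac{Rp'(R)}{c_w},\qquad P_\infty=P_0+P(t).
$$

Here $P_0$ is the ambient pressure, $R_0$ the ambient radius, and $h=R_0/8.86$ the hard core radius. The constants $\rho_w,\nu,\sigma,c_w$ are the density, viscosity, surface tension, and sound speed of the liquid. Where $P$ jumps, $\rho_w\dot R+P/c_w$ is continuous.

We label bubbles by their rest radius $R_e$, defined by

$$
p(R_e)=P_0(1+\ell/R_e),\qquad \ell=2\sigma/P_0 .
$$

It is an increasing function of $R_0$. For water, $\ell=1.44\,\mu$m.

Throughout we assume $P_0<P_a\le\rho_wc_w^2/20$; the upper limit is about $10^3$ atm in water. We consider a window $I=[R_1,R_2]$ of rest radii above the Blake threshold (cf. [3]), that is,

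$$
P_0(R_0^3-h^3)>\frac{32\,\sigma^3}{27\,(P_a-P_0)^2}.\tag{1.3}
$$

For $P_a=1.3$ atm this means $R_0>1.7\,\mu$m.

We work in fixed units. The letters $C$ and $k$ denote large and small positive constants. They may depend on the material constants, $P_a$, and $I$, but not on $t_p$, on $R_e\in I$, or on the shape mode.

With $G(R)=\int_{R_e}^R u^{1/2}\Gamma(u)\,du$ and $Z=\rho_wR^{3/2}\dot R+G(R)$, Eq. (1.2) becomes

$$
\dot Z=R^{1/2}\Big(p-\frac{2\sigma}{R}-P_\infty-\frac{R\dot P}{c_w}\Big).\tag{1.4}
$$

The strength of a pulse is measured by

$$
S=\int_0^T(R^4-R_e^4)\,dt .
$$

**Lemma.** *Let the bubble be within a small fixed distance of rest when a pulse begins. For large $t_p$ there is a time $t_1=Ct_p$ such that, if $T>t_1$, the following hold on $[0,T]$.*

1. *$h<R\le Ct_p$ and $|\frac{d}{dt}R^{5/2}|\le Ct_p^{3/2}$. For $t\ge t_1$, $|R-R_e|+|\dot R|\le t_p^{-1}e^{-k(t-t_1)}$.*
2. *$\int_0^{t_1}|\dot R|\,dt\le Ct_p$, $\ \int_0^{t_1}\dot R^2dt\le Ct_p^{3/2}$, and $\int_0^{t_1}R^4p\,dt\le Ct_p^2$.*
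3. *There is a time $t_m<t_1$ at which $R\ge kt_p$ and after which $P_\infty\ge k$.*
4. *$kt_p^5\le S\le C_0t_p^5$, with $C_0$ independent of $I$.*

The proof is in Appendix A.

### D. Necessary approximations

As in [2,13], the gas mass $m$ is held fixed over one period. We compute the net gain $F$ per period from the periodic concentration field, and let $m$ evolve slowly by $dm/dt=F/T$. This is the limit of small solubility, and it is taken before $t_p$ is made large. We do not assume that $T$ is short compared with the diffusion time.

Shape stability means parametric (Floquet) stability in the boundary layer equations of HLB. Their additional criteria for transient growth of finite noise are not treated.

We say that there is *stable SL in $I$* if two conditions hold:

- Every bubble in $I$ has a stable periodic motion that is supersonic and parametrically stable.
- $F(R_1)>0>F(R_2)$.

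The second condition is the finite-difference form of HLB's slope criterion. When it holds, every bubble in $I$ stays in $I$ and converges monotonically to a diffusive equilibrium. The equilibrium $\inf\{R_e\in I:F<0\}$ is Lyapunov stable, because $F\ge0$ to its left and $F<0$ at points arbitrarily close on its right.

### E. Main results

**Theorem 1.** *Fix $P_a$, $I$, the diffusion constant $D>0$, and $\vartheta>0$. Let $T=\vartheta t_p^{5/2}$. For either pulse shape, all large $t_p$, and all $R_e\in I$:*

*(a) Eq. (1.2) has an exponentially stable $T$-periodic solution. It attracts every solution that is near rest when a pulse begins.*

*(b) The Floquet multipliers of every shape mode $n\ge2$ have modulus at most $e^{-knT}$.*

*(c) The collapse is supersonic in every period.*

*(d) $F=K\,(c_\infty-c_{\rm eq})$, where $K>0$, $c_{\rm eq}$ is continuous in $R_e$, and*

$$
\boxed{\ \frac{c_{\rm eq}}{c_0}=\frac{R_e+\ell}{R_e+b}+O\big(t_p^{-5/12}\big),\qquad b=\frac2T\sqrt{\frac{S}{\pi D}}\ }\tag{1.5}
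$$

*uniformly on $I$. The error constant may depend on $D$ and $\vartheta$.*

**Theorem 2.** *For either pulse shape and any $0<\varepsilon<1/2$, there are $I$ and $\vartheta$ such that, for each large $t_p$, the same forcing gives stable SL in $I$ for all concentrations $\varepsilon\le c_\infty/c_0\le1-\varepsilon$.*

For square pulses $b$ has an explicit limit independent of $R_e$, which gives the phase diagram of Sec. IV D.

### F. Organization of the paper

Section II proves shape stability and Section III the Mach criterion. Section IV proves (1.5) and Theorem 2 and gives the phase diagram. Section V compares (1.5) with the adiabatic approximation, and Section VI concludes. The appendices prove the Lemma and Theorem 1(a).

## II. Shape stability

### A. Dynamical equations

Let $a(t)$ be the amplitude of a distortion of degree $n\ge2$, and put $s=\dot R/R$. The boundary layer equations of HLB, derived from Prosperetti's theory [14], read

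$$
\ddot a+(3s+\xi)\dot a-\Big[(n-1)\frac{\ddot R}{R}-\Omega^2-\eta s\Big]a=0,\tag{2.1}
$$

where

$$
\Omega^2=\frac{(n-1)(n+1)(n+2)\sigma}{\rho_wR^3},\qquad
\xi=\frac{2\nu(n+2)}{R^2}\big[2n+1-(n+2)\theta\big],\qquad
\eta=\frac{2\nu(n-1)(n+2)}{R^2}(1+\theta).
$$

Here $\theta=2n\delta/R$, and $\delta$ is the boundary layer thickness. We allow any $T$-periodic $\theta(t)\in[0,1]$, which includes the cutoff chosen by HLB. Up to constant factors, $\Omega$ is $n^{3/2}R^{-3/2}$ and $\xi$ is $n^2R^{-2}$. Moreover $0\le\eta\le2\xi$.

The acceleration $\ddot R$ is very large at the collapse. We remove it by the substitution $y=[\dot a-(n-1)sa]/\Omega$, which gives

$$
\dot a=\Omega y+(n-1)sa,\qquad
\dot y=-\Omega a-\xi y-(n+\tfrac12)sy-qa,\tag{2.2}
$$

$$
q=\frac{[\eta+(n-1)\xi]\,s+(n^2-1)s^2}{\Omega}.
$$

Both $a$ and $y$ are continuous at jumps of $P$.

### B. Parametric stability

Put $\mathcal E=a^2+y^2$. Young's inequality gives

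$$
2|qay|\le\xi y^2+\frac{(n+1)^2\xi}{\Omega^2}s^2a^2+\frac{n^2s^2}{\Omega}\mathcal E .
$$

We have $(n+1)^2\xi/\Omega^2\le CnR$, $\ n^2/\Omega\le Cn^{1/2}R^{3/2}$, and $R>h$. Therefore

$$
\dot{\mathcal E}\le-\xi y^2+Cn\big(|\dot R|+\dot R^2\big)\mathcal E .\tag{2.3}
$$

By part 2 of the Lemma, $\mathcal E(t_1)\le\exp(Cnt_p^{3/2})\,\mathcal E(0)$.

For $t\ge t_1$ the radius is close to $R_e$ and $|\dot R|\le1/t_p$, so $|q|\le Cn^{3/2}/t_p$. From (2.2),

$$
\frac{d}{dt}(ay)=\Omega y^2-\Omega a^2-\xi ay-\tfrac32s\,ay-qa^2
\le-\frac\Omega2a^2+\Big(\Omega+\frac{\xi^2}{2\Omega}\Big)y^2+\frac{Cn^{3/2}}{t_p}\mathcal E .
$$

Also $n^{-1/2}(\Omega+\xi^2/\Omega)\le C\xi$. Set $\mathcal H=\mathcal E+\alpha n^{-1/2}ay$ with a small constant $\alpha$ independent of $n$. Then $\frac12\mathcal E\le\mathcal H\le\frac32\mathcal E$, and for large $t_p$

$$
\dot{\mathcal H}\le-\frac\xi2y^2-\frac{\alpha\Omega}{2\sqrt n}a^2+\frac{Cn}{t_p}\mathcal E\le-kn\mathcal H .
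$$

Over a whole period,

$$
\mathcal E(T)\le3\exp\!\big\{n\,[\,Ct_p^{3/2}-k(T-t_1)\,]\big\}\,\mathcal E(0).\tag{2.4}
$$

Since $T=\vartheta t_p^{5/2}$, the decay dominates for all $n$ simultaneously. This proves Theorem 1(b).

## III. Energy focusing

The criterion of HLB is $-\dot R>c_{\rm gas}$. For a given bubble, the sound speed $c_{\rm gas}$ in the gas depends only on $R$. It therefore suffices to show that $-\dot R$ becomes arbitrarily large at some fixed radius.

By part 3 of the Lemma, $P_\infty\ge P_*$ for $t\ge t_m$, with a constant $0<P_*\le P_0$. Choose a fixed radius $R_\sharp$ with $p(R_\sharp)\le P_*/4$; then $R_\sharp>R_e$. Choose a fixed $\alpha>0$ so small that $\alpha t_p<R(t_m)$ and $\alpha t_p|\dot P|/c_w\le P_*/4$ for $t\ge t_m$. This is possible because $|\dot P|\le2\pi P_a/t_p$ there.

Let $t''$ be the first time after $t_m$ at which $R=R_\sharp$. Let $t'$ be the last time before $t''$ at which $R=\alpha t_p$. On $[t',t'']$, Eq. (1.4) gives

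$$
\dot Z\le-\tfrac12P_*R^{1/2}.
$$

At $t'$ we have $\dot R\le0$, so $Z(t')\le G(\alpha t_p)\le Ct_p^{1/2}$. By part 1 of the Lemma, $R$ remains above $\alpha t_p/2$ for a further time at least $kt_p$. Hence $Z(t'')\le-kt_p^{3/2}$, and

$$
-\dot R\ge kt_p^{3/2}\quad\text{at }R=R_\sharp .
$$

This proves Theorem 1(c).

## IV. Diffusive stability

### A. Formulation of the diffusive problem

In the Lagrangian coordinate $x=(r^3-R^3)/3$, the advection diffusion equation and Henry's law are

$$
c_t=D(r^4c_x)_x,\qquad r=(3x+R^3)^{1/3},\qquad c(0,t)=g(t)=\frac{c_0\,p}{P_0},\qquad c(\infty,t)=c_\infty .\tag{4.1}
$$

For the $T$-periodic solution, the gain per period is

$$
F=4\pi D\int_0^TR^4c_x(0,t)\,dt .
$$

We will compare solutions with the functions $\psi_\lambda(x)=\lambda(3x+\lambda^3)^{-1/3}$. They satisfy

$$
(r^4\psi_\lambda')'=-\lambda\,\partial_x\Big(\frac{3x+R^3}{3x+\lambda^3}\Big)^{4/3}.
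$$

Thus $\psi_\lambda$ is a subsolution while $R\ge\lambda$ and a supersolution while $R\le\lambda$.

The periodic solution of (4.1) is the limit of periodic solutions on finite intervals $[0,X]$ with $c(X,t)=c_\infty$. The barrier $\psi_{\max R}$ enforces the condition at infinity, and the maximum principle gives uniqueness.

### B. An exact equilibrium condition

In the same way, let $\phi$ be the $T$-periodic solution of the adjoint problem

$$
-\phi_t=D(r^4\phi_x)_x,\qquad\phi(0,t)=0,\qquad\phi(\infty,t)=1 .\tag{4.2}
$$

It is the probability that a dissolved molecule never reaches the bubble. Put

$$
\psi=1-\phi,\qquad w(t)=4\pi DR^4\phi_x(0,t),\qquad K=\int_0^Tw\,dt .
$$

The maximum principle gives $0\le\phi\le1$. It also gives $\phi_x\ge0$: on $[0,X]$ this inequality holds at both ends and is preserved by the evolution, which converges to the periodic solution. Since $R>h$, we have $\psi\ge\psi_h$, and so

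$$
0\le w\le4\pi DR^4/h^3 .\tag{4.3}
$$

On $[0,X]$, integration by parts gives

$$
\frac{d}{dt}\int_0^X\phi\,(c-c_\infty)\,dx=Dr^4c_x\big|_{x=X}+\frac{w}{4\pi}(g-c_\infty).
$$

The period integral of $r^4c_x$ does not depend on $x$. Integrating over a period and letting $X\to\infty$, we obtain

$$
F=\int_0^Tw\,(c_\infty-g)\,dt=K(c_\infty-c_{\rm eq}),\qquad c_{\rm eq}=\frac1K\int_0^Twg\,dt .\tag{4.4}
$$

The orbit $R(t)$ depends continuously on $R_e$ (Appendix B). By parabolic estimates and uniqueness, so do $w$ and $c_{\rm eq}$.

### C. Uptake and dissolution

Split $K=K_1+K_2$, where $K_1$ is the integral of $w$ over $[0,t_1]$ and $K_2$ that over $[t_1,T]$.

**The pulse.** Define

$$
\chi(x,t)=\operatorname{erfc}\frac{x}{2\sqrt{\tau(t)}},\qquad\tau(t)=D\int_0^tR^4dt' .
$$

Then $\chi_t=DR^4\chi_{xx}$, $\chi(0,t)=1$, and $\chi(x,0)=0$. Testing (4.2) against $\chi$ gives

$$
\frac{K_1}{4\pi}=\int_0^\infty(\phi\chi)(x,t_1)\,dx+D\int_0^{t_1}\!\!\int_0^\infty\phi\,\big[(r^4-R^4)\chi_x\big]_x\,dx\,dt .
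$$

We have $(r^4)_x=4r$, $\ 0\le r^4-R^4\le4xr$, and $r\le R+(3x)^{1/3}$. The last space integral is therefore bounded in modulus by

$$
4\int_0^\infty r\,\big(|\chi_x|+x|\chi_{xx}|\big)\,dx\le C\big(R+\tau^{1/6}\big)\le Ct_p .
$$

Its time integral is $O(t_p^2)$. Also $\int_0^\infty\chi\,dx=2\sqrt{\tau/\pi}$ and $\tau(t_1)=DS+O(t_p)$. Hence

$$
K_1=8\sqrt{\pi DS}-4\pi\int_0^\infty(\psi\chi)(x,t_1)\,dx+O(t_p^2).\tag{4.5}
$$

In particular $K_1\le CT$. The remaining integral describes the depletion of the liquid by the other pulses. We bound it below, after treating the pause.

**The pause.** Integrate (4.2) over $[0,x]$ and over time. Since $0\le\phi\le1$,

$$
4\pi D\int_0^Tr^4\phi_x\,dt=K,\qquad
\Big|\,4\pi D\int_{t_1}^Tr^4\phi_x\,dt-K_2\Big|\le4\pi x .\tag{4.6}
$$

On $[t_1,T]$ we have $r^4=(3x+R_e^3)^{4/3}[1+O(1/t_p)]$. Put $\lambda=t_p^{5/12}$ and $X=\lambda^3/3$. Divide the second relation in (4.6) by $(3x+R_e^3)^{4/3}$ and integrate from $0$ to $X$. Using $\phi_x\ge0$, we find

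$$
4\pi D\int_{t_1}^T\phi(X,t)\,dt=\frac{K_2}{R_e}\big[1+O(1/\lambda)\big]+O(\lambda^2).\tag{4.7}
$$

The left side is at most $4\pi DT$. Thus $K_2\le CT$, and so $K\le CT$.

The first relation in (4.6), together with $r^4\ge(3x)^{4/3}$, now yields

$$
\int_0^T\psi(X,t)\,dt=\int_X^\infty\!\!\int_0^T\phi_x\,dt\,dx\le\frac{K}{4\pi D\lambda}\le\frac{CT}{\lambda}.\tag{4.8}
$$

Inserting this into (4.7) gives

$$
K_2=4\pi DR_eT\,\big[1+O(1/\lambda)\big].\tag{4.9}
$$

**Recovery of the liquid.** By (4.8), there is a time $t_2\in[t_1,T]$ with $\psi(X,t_2)\le C/\lambda$. The function $\psi$ decreases in $x$, and $2\psi_\lambda\ge1$ on $[0,X]$. Hence, for all $x$,

$$
\psi(x,t_2)\le C/\lambda+2\psi_\lambda(x).
$$

Since $R\le\lambda$ on $[t_1,t_2]$, the right side is a supersolution there. Equation (4.2) runs backward in time, so the same bound holds at $t_1$. With $\psi_\lambda\le\lambda(3x)^{-1/3}$ and $\tau=\tau(t_1)\le Ct_p^5$,

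$$
\int_0^\infty(\psi\chi)(x,t_1)\,dx\le C\Big(\frac{\tau^{1/2}}{\lambda}+\lambda\tau^{1/3}\Big)\le Ct_p^{25/12}.
$$

Combining this with (4.5) and (4.9), we obtain

$$
K=4\pi DT\,(R_e+b)+O(t_p^{25/12}).\tag{4.10}
$$

**The numerator in (4.4).** By (4.3) and part 2 of the Lemma, $\int_0^{t_1}wg\,dt=O(t_p^2)$. During $[t_1,T]$ we have $g=c_0(1+\ell/R_e)[1+O(1/t_p)]$. Therefore

$$
\int_0^Twg\,dt=4\pi DT\,c_0(R_e+\ell)+O(t_p^{25/12}).\tag{4.11}
$$

Dividing (4.11) by (4.10) proves Theorem 1(d).

### D. Equilibrium points and the phase diagram

**Proof of Theorem 2.** Fix $R_1$ satisfying (1.3). By part 4 of the Lemma, $b(R_1)\ge k/\vartheta$, with $k$ independent of $\vartheta$. Choose $\vartheta$ so small that

$$
\frac{R_1+\ell}{R_1+b(R_1)}\le\frac\varepsilon2 .
$$

Part 4 also bounds $b$ from above by a constant that does not depend on the window. We can therefore choose $R_2>R_1$ so large that

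$$
\frac{R_2+\ell}{R_2+b(R_2)}\ge1-\frac\varepsilon2 .
$$

For large $t_p$, Eq. (1.5) gives $c_{\rm eq}(R_1)<\varepsilon c_0$ and $c_{\rm eq}(R_2)>(1-\varepsilon)c_0$. Thus $F(R_1)>0>F(R_2)$ throughout the stated concentration range. Theorem 1(a)–(c) supplies the other requirements. ∎

**Square pulses.** For these we can compute $S$. Define

$$
U=\sqrt{\frac{2(P_a-P_0)}{3\rho_w}},\quad U_0=\sqrt{\frac{2P_0}{3\rho_w}},\quad U_1=U-\frac{P_a}{\rho_wc_w},\quad z_p=\frac{U_0^2}{U_0^2+U_1^2}.
$$

On the periodic orbit, the velocity is positive just after the pulse begins. It stays positive during the pulse, because (1.3) implies $\ddot R>0$ whenever $\dot R=0$. It is also bounded (Appendix A), so (1.2) gives

$$
\frac{d}{dR}\Big(\tfrac12\rho_wR^3\dot R^2\Big)=R^2\big[P_a-P_0+O(1/R)\big].
$$

Hence $\dot R^2=U^2+O(1/R)$ and $R=Ut+o(t_p)$. At the end of the pulse the velocity jumps to $U_1+o(1)$.

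After the pulse, and as long as $R/t_p$ stays away from zero, the rescaled motion converges to that of Rayleigh's empty cavity:

$$
\dot R^2=U_0^2\big(R_m^3/R^3-1\big),\qquad R_m=Ut_pz_p^{-1/3}.
$$

Once the collapsing bubble is smaller than $\alpha t_p$, for any fixed $\alpha>0$, it stays so until the next pulse (Appendix A). That stage contributes at most $C\alpha^4t_p^5$ to $S$. Substituting $z=R^3/R_m^3$ and letting $\alpha\to0$, we find $S/t_p^5\to\Sigma$ uniformly on $I$, with

$$
\Sigma(P_a)=\frac{U^4}{5}+\frac{U^5}{3U_0z_p^{5/3}}\left(\int_0^1+\operatorname{sgn}(U_1)\int_{z_p}^1\right)\frac{z^{7/6}\,dz}{\sqrt{1-z}} .\tag{4.12}
$$

Thus $b$ tends to $b_0=(2/\vartheta)\sqrt{\Sigma/(\pi D)}$, which is independent of the bubble size. By (4.10) and (4.11),

$$
\frac{F}{4\pi DT}\longrightarrow c_\infty b_0-c_0\ell-(c_0-c_\infty)R_e .\tag{4.13}
$$

If $b_0\le\ell$, every bubble in $I$ shrinks when the liquid is undersaturated. If $b_0>\ell$, the limiting phase boundaries in the $(P_a,c_\infty)$ plane are

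$$
\frac{c_j}{c_0}=\frac{R_j+\ell}{R_j+b_0(P_a)},\qquad j=1,2 .\tag{4.14}
$$

They separate three phases:

| Concentration | Behavior of all bubbles in $I$ |
|---|---|
| $c_\infty<c_1$ | They shrink out of the window. |
| $c_1<c_\infty<c_2$ | Stable SL |
| $c_\infty>c_2$ | They grow out of the window while flashing (unstable SL). |

In the stable phase, all equilibria in $I$ lie within $o(1)$ of

$$
R_*=\frac{c_\infty b_0-c_0\ell}{c_0-c_\infty}.\tag{4.15}
$$

Any rest radius above the Blake threshold can therefore be selected, at any $0<c_\infty<c_0$, by adjusting the pause.

Saturation is the exact ceiling for these pulse trains. On the one hand, $c_2\to c_0$ as $R_2\to\infty$. On the other hand, for $c_\infty>c_0$ the right side of (4.13) increases with $R_e$, so no fixed window can have $F(R_1)>0>F(R_2)$ at large $t_p$.

## V. Comparison with the adiabatic approximation

The phase diagram of HLB rests on the adiabatic equilibrium condition [10,13]

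$$
\frac{c_\infty}{c_0}=\frac{\int_0^TR^4p\,dt}{P_0\int_0^TR^4dt}.
$$

For our pulse trains, the Lemma shows that the numerator is $O(t_p^{5/2})$ and the denominator is at least $kt_p^5$. This formula would predict a vanishing equilibrium concentration, whereas (1.5) is of order one. It fails because the pause is long compared with $R_e^2/D$, so the liquid is replenished between pulses.

To indicate the scales, take argon in water ($D=2\times10^{-9}\,{\rm m^2/s}$) and square pulses with $P_a=1.3$ atm and $t_p=8\,\mu$s. The limiting formulas give $R_m\approx39\,\mu$m and $bT\approx80\,\mu{\rm m\,ms}$. A bubble with $R_e=4\,\mu$m is then in balance at 20% of saturation for $T\approx4$ ms. It exchanges about 4% of its mass per period.

These numbers are order-of-magnitude estimates and are not covered by the theorems. In this example the depleted region has size $(DS)^{1/6}\approx5\,\mu$m, which is not large compared with $R_e$.

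## VI. Conclusions

Within the Rayleigh–Plesset description, the low concentration ceiling of stable SL is a property of continuous driving. With pauses between the pulses, supersonic collapse, parametric stability of all shape modes, and diffusive stability can coexist at every positive concentration below saturation. One pulse train covers as much of that range as desired. For square pulses the phase boundaries and the equilibrium radius are explicit. The cost is a lower flash rate.

The result has three limitations.

- The required pulse length is finite, but we have not evaluated it.
- The mass exchanged per period is proportional to $c_\infty t_p^{5/2}$. Holding the mass fixed over a period therefore requires a solubility that is small for the chosen pulse.
- Transient distortions within one collapse can be large, and a pause does not reduce their amplification. The finite-noise Rayleigh–Taylor and afterbounce thresholds of HLB will restrict the usable pulses and radii, as will vapor and the trapping of the bubble.

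Equation (4.15) suggests a direct experimental test. At fixed pulse and concentration, the rest radius should increase with the repetition rate, and it should do so linearly for strong pulses.

## Appendix A: Proof of the Lemma

**1. Outward speed.** We claim that $\dot R\le c_w/3$. This holds just after the pulse begins, and the jump at the end of a square pulse lowers $\dot R$.

Suppose $\dot R$ reaches $c_w/3$ for the first time. Since $-Rp'\ge3p$, we have $p-\Gamma\dot R\le0$ at that moment. During the pulse $R\le R(0)+c_wt_p/3$, so $R|\dot P|/c_w\le2.2P_a$ for large $t_p$. Then (1.2) gives

$$
\rho_wR\ddot R\le-\rho_wc_w^2/6+3.2P_a<0,
$$

which is a contradiction.

**2. Energy.** Let

$$
E=\tfrac12\rho_wR^3\dot R^2+W(R),\qquad W(R)=\int_{R_e}^Ru^2\Big(P_0+\frac{2\sigma}{u}-p(u)\Big)du\ge0 .
$$

The potential $W$ diverges as $R\to h$ and grows like $R^3$ at infinity. From (1.2),

$$
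\dot E=-R^2\dot R\,(P+R\dot P/c_w)-R^2\Gamma\dot R^2 .\tag{A.1}
$$

During the pulse, $\dot E\le C(1+E)^{2/3}+C(1+E)/t_p$, so $E\le Ct_p^3$. The jump at the end of a square pulse preserves this bound, and afterwards $E$ does not increase. Hence the solution exists throughout, with $h<R\le Ct_p$ and $|\frac d{dt}R^{5/2}|\le Ct_p^{3/2}$.

By (1.4), $\dot Z\ge-Ct_p^{1/2}$, and the jumps of $Z$ are $O(t_p^{3/2})$. So $Z\ge-Ct_p^{3/2}$ for all times of order $t_p$.

**3. Return to rest.** Choose a fixed $R_+>R_e$ such that $p+\Gamma^2/(2\rho_w)\le P_0/2$ for $R\ge R_+$. In the pause, while $R\ge R_+$,

$$
\frac{\rho_w}{2}\frac{d^2R^2}{dt^2}=-\tfrac12\rho_w\dot R^2-\Gamma\dot R+p-P_0-\frac{2\sigma}R\le-\frac{P_0}2 .
$$

Together with step 1, this shows that $R\le R_+$ at some time $t_a\in[t_p,C_1t_p]$. For large $t_p$, the constant $C_1$ depends only on $\rho_wc_w^2/P_0$.

Fix $R_-\in(h,R_e)$. Let $E_*$ exceed the energy of all states with $R_-\le R\le R_+$ and $|\dot R|\le c_w/3$. As long as $E>E_*$, a bubble in this band must have $\dot R<-c_w/3$. So after $t_a$ it leaves the band through $R_-$ within a time $O(1)$, and it cannot re-enter while $E>E_*$.

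For $R\le R_-$ we have $\dot Z\ge kp$, $\ Z\le C$, and $|G|\le Cp$. In this region $\ddot R>0$ whenever $\dot R=0$, so there is at most one inward stroke. The total time with $\dot R<-c_w/3$ is therefore $O(1)$. At all other times $|Z|\le Cp$, so $\dot Z\ge k(1+|Z|)$. Since $Z$ starts above $-Ct_p^{3/2}$, this stage lasts at most $O(\log t_p)$.

Thus $E\le E_*$ by a time of order $t_p$, and $R=O(1)$ for all $t\ge t_a$. The set $\{E\le E_*\}$ is compact. By (A.1) and LaSalle's principle, all its orbits tend to rest. The rest state is linearly stable, since $\Gamma>0$ and $-p'(R_e)>2\sigma/R_e^2$. The convergence is therefore uniformly exponential, which completes part 1.

Because $R\le R(0)+c_wt/3$ before $t_a$ and $R=O(1)$ afterwards, we also obtain the upper bound in part 4, with $C_0$ independent of $I$.

**4. Integrals.** The total outward displacement up to $t_1$ is at most $c_wt_1/3$. Hence $\int_0^{t_1}|\dot R|\,dt\le Ct_p$.

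Next, $Z=O(1)$ at $t=0$ and at $t=t_1$, so (1.4) gives $\int_0^{t_1}R^{1/2}p\,dt\le Ct_p^{3/2}$. Since $R^4p=P_0(R_0^3-h^3)R+h^3Rp$, it follows that $\int_0^{t_1}R^4p\,dt\le Ct_p^2$.

Finally, write the left side of (1.2) as $\rho_w[\frac d{dt}(R\dot R)+\frac12\dot R^2]$ and integrate. The term $\Gamma\dot R$ is a total derivative, so

$$
\frac{\rho_w}2\int_0^{t_1}\dot R^2dt=\int_0^{t_1}p\,dt+O(t_p)\le Ct_p^{3/2}.
$$

This proves part 2.

**5. Expansion.** Let $(t_-,t_+)$ be the interval on which $P_\infty<0$. Put $t_r=t_p/4$ for sine pulses and $t_r=t_p$ for square pulses, so that $\dot P\le0$ on $(0,t_r)$. On that interval, (A.1) and step 1 give

$$
\frac d{dt}\Big(E+\frac{PR^3}3\Big)=\frac{R^3\dot P}{3}\Big(1-\frac{3\dot R}{c_w}\Big)-R^2\Gamma\dot R^2\le0 .
$$

So $E\le C+P_aR^3/3$. Consequently $|\dot R|\le C$, $\ R\ge h+k$, and $|Z|\le CR^{3/2}$ on $(0,t_r)$. Up to $t_-$, the surface energy $\sigma R^2$ contained in $W$ also forces $R\le C$.

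The variable $Y=Z+R^{3/2}P_\infty/c_w$ is continuous at jumps of $P$ and satisfies

$$
\dot Y=R^{1/2}\Big[p-\frac{2\sigma}R-P_\infty\Big(1-\frac{3\dot R}{2c_w}\Big)\Big].\tag{A.2}
$$

On $(t_-,t_+)$ we have $\dot Y\ge-C$, and $Y(t_-)=O(1)$. Therefore $Z\ge Y\ge-Ct_p$ on this interval.

Minimizing $P_0(R_0^3-h^3)/R^3-2\sigma/R$ over $R$ shows that (1.3) implies

$$
p-2\sigma/R+P_a-P_0\ge k\qquad\text{for all }R>h .
$$

By (1.4), on an interval of length $kt_p$ ending at $t_r$ we then have

$$
\dot Z\ge kR^{1/2}\ge k(1+|Z|)^{1/3}.
$$

Starting from $Z\ge-Ct_p$, the variable $Z$ becomes positive within a time $O(t_p^{2/3})$. It exceeds $kt_p^{3/2}$ just before $t_r$. Hence $R(t_r)\ge kt_p$.

Between $t_r$ and $t_+$,

$$
\tfrac25\rho_w\frac{d}{dt}R^{5/2}=Z-G\ge-Ct_p .
$$

So $R^{5/2}$ drops by at most $O(t_p^2)$, and $R(t_+)\ge kt_p$. By step 2, $R\ge kt_p$ persists until $t_m=t_++k't_p$, for a small constant $k'>0$. After $t_m$, $P_\infty$ is bounded below by a positive constant. This proves part 3 and the lower bound in part 4. ∎

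## Appendix B: The periodic solution

We use the coordinates $(R,Y)$. The dynamics consists of (A.2) and

$$
\dot R=\frac{Y-G(R)}{\rho_wR^{3/2}}-\frac{P_\infty}{\rho_wc_w}.
$$

Differentiation gives

$$
\partial_R\dot R=-\frac{\Gamma}{\rho_wR}-\frac3{2R}\Big(\dot R+\frac{P_\infty}{\rho_wc_w}\Big),\qquad
|\partial_R\dot Y|\le C\Big(1+|\dot R|+\frac\Gamma R\Big),\qquad
|\partial_Y\dot R|+|\partial_Y\dot Y|\le C .
$$

For the middle bound we used $3p/R\le|p'|\le c_w\Gamma/R$ on bounded ranges of $R$. For large $R$, the quantities $R^{1/2}|p'|$, $R^{-1/2}p$, and $R^{-1/2}\Gamma$ are bounded.

Measure variations by $N=A|\delta R|+|\delta Y|$. For a large constant $A$, the negative term $-A\Gamma/(\rho_wR)$ absorbs the term $C\Gamma/R$, so

$$
\dot N\le C(1+|\dot R|)\,N .
$$

By part 2 of the Lemma, variations grow by at most $e^{Ct_p}$ up to time $t_1$. After $t_1$ the orbit is within $1/t_p$ of the linearly stable rest state, and variations decay by a factor $Ce^{-k(T-t_1)}$.

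For $T=\vartheta t_p^{5/2}$ and large $t_p$, the period map therefore sends a small fixed ball around rest into itself and is a contraction there. Its fixed point is unique in that ball, exponentially attracting, and continuous in $R_e$. This proves Theorem 1(a). ∎
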